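\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Cb}{C_b^\infty}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}

\title{Uniformly finite $\hat A$ classes in all degrees,\\
and products of infinite connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

Apart from auxiliary spaces, the manifolds in this paper are connected,
oriented, and of bounded geometry: they are complete, the injectivity radius
is positive, and the curvature and each of its covariant derivatives are
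bounded. We ask which bi-Lipschitz classes of such metrics contain one whose
scalar curvature $\kappa$ is uniformly positive.

Whyte \cite{Wh} proved that on a non-compact spin manifold with $\kappa\ge0$
the top component of the $\hat A$ form vanishes in the uniformly finite
homology group $H_0^{uf}$. This sharpened results of Roe \cite{Roe} and
Block--Weinberger \cite{BW}, which give vanishing only modulo the closure of
the boundaries. The other components of the $\hat A$ form define classes in
the higher groups $H_k^{uf}$, and we prove that these vanish too. It is enough
that $\kappa$ be uniformly positive, or that $-4\Delta+\kappa$ be strictly
positive. It is also enough that $\kappa\ge0$, unless the manifold is Ricci
flat on average along a F\o lner sequence; some exception of this kind is
needed in every positive degree. Nothing is assumed about the large scale
geometry. In degree zero we recover Whyte's theorem under the weaker
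hypothesis $-4\Delta+\kappa\ge0$. The precise statement is
Theorem~\ref{main}. It settles the question, left open in \cite{Wh}, of when
the product of an infinite connected sum with $\R^i$ has uniformly positive
scalar curvature.

Obstructions in higher uniformly finite homology were obtained by Engel
\cite{E1,E2} under geometric hypotheses such as polynomial growth and
polynomial contractibility. In general one cannot rely on injectivity of
assembly, since the coarse Novikov conjecture is false \cite{O3}. The closest
earlier result is the theorem of Ma, Wang, Xie, Yu and Zhu \cite{MWXYZ} that
all higher $\hat A$-genera vanish on a closed manifold of positive scalar
curvature with spin universal cover. It concerns periodic metrics, where a
homology in the quotient lifts to a uniformly finite one. Without
periodicity, the difficulty is to bound the coefficients of the homology.
Their theorem on higher $\hat A$-genera is the cocompact case of our
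Theorem~\ref{invariant}.

Two ideas in the proof are borrowed. One is the deformation of OpenAI
\cite{O1,O2}, which shortens the differentials of many functions at a small
cost in scalar curvature. We prove the version we need, which is global and
preserves bounded geometry. The other is to apply this deformation to distance
coordinates and then use a family of twisted Dirac operators, as \cite{MWXYZ}
do following \cite{GL,CGM}. What we add is a way to do this uniformly. A
coloring of a net gives a single map from the whole manifold to a Euclidean
space. We separate its sheets to obtain a parameter manifold, and show that an
eta form on that manifold is bounded. The proofs do not depend on any of the
preprints just mentioned.

\section{Infinite connected sums and products}

Given $M^n$, fix a maximal $1$-separated set $V\subset M$. A \emph{uniformly
finite $k$-chain} is a bounded function $V^{k+1}\to\R$ which vanishes on all
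tuples whose diameter exceeds some constant. With the simplicial boundary
these chains have homology $H_k^{uf}(M)$. We never take the closure of the
boundaries. Any uniformly locally finite, coarsely dense set can replace $V$,
since an inclusion of such sets induces an isomorphism \cite{BW}.

For $A\subset V$, let $\partial_rA$ consist of the points of $V$ within
distance $r$ of both $A$ and $V\setminus A$.

\begin{theorem}[\cite{BW}; see {\cite[Theorem 1.3]{Wh}}]\label{criterion}
A uniformly finite $0$-chain $c$ is a boundary if and only if there are $C$
and $r$ such that $|\sum_{v\in A}c(v)|\le C\,\#\partial_rA$ for every finite
$A\subset V$.
\end{theorem}

A uniformly discrete set $S\subset M$ has a class $[S]\in H_0^{uf}(M)$. For a
closed $n$-manifold $N$, write $M\#_SN$ for the connected sum of $M$ with one
copy of $N$ at each point of $S$.

\begin{theorem}[\cite{BW}; see {\cite[Theorem 1.2]{Wh}}]\label{construction}
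Let $n\ge5$, let $M$ be spin with uniformly positive scalar curvature, and let
$N$ be spin and simply connected. If $[S]=0$, then the bi-Lipschitz class of
$M\#_SN$ contains a metric of bounded geometry and uniformly positive scalar
curvature.
\end{theorem}

Whyte proved the converse when $\hat A(N)\ne0$. His invariant says nothing
about $(M\#_SN)\times\R^i$ for $i>0$, since the top component of the $\hat A$
form of this product is identically zero. The class one wants is
$[S]\times[\R^i]$, which has degree $i$.

A good example is $M=\R\times S^7$, with one point of $S$ over each power of
$2$. Theorem~\ref{criterion} shows that $[S]\ne0$. However, $S$ bounds if we
allow unbounded coefficients. It is also a uniform limit of boundaries: send
finitely many of its points to infinity, and spread each of the others over a
long interval. Both properties pass to $[S]\times[\R^i]$, so neither a
compactly supported cocycle nor an averaging procedure detects this class.

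\section{The uniformly finite $\hat A$ classes}

Write $\Cb$ for the tensors which are bounded along with each of their
covariant derivatives. Fix a partition of unity $(p_v)_{v\in V}$ with
$\supp p_v\subset B(v,2)$ and with derivatives bounded independently of $v$.

We will need to turn forms into chains on spaces other than $M$. Let $Z$ be an
oriented Riemannian manifold and $K\subset Z$ a closed set. A
\emph{$V$-partition} on $(Z,K)$ is a smooth locally finite partition of unity
$(q_v)_{v\in V}$ on $Z$ with the following properties: the $dq_v$ are
uniformly bounded; the sets $K\cap\supp q_v$ are compact and of uniformly
bounded volume; and $\supp q_v$ misses $\supp q_{v'}$ when $d(v,v')$ exceeds
some constant. Two of these, $q$ and $q'$, are \emph{close} if the last
property also holds for $q_v$ and $q'_{v'}$. A bounded continuous form
$\omega$ of degree $\dim Z-k$, supported in $K$, gives a uniformly finite
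chain
\[
 c_q(\omega)(v_0,\dots,v_k)=\int_Z q_{v_0}\,dq_{v_1}\wedge\dots\wedge
 dq_{v_k}\wedge\omega .
\]
Exterior derivatives of such forms are taken in the weak sense.

\begin{lemma}\label{chains}
If $d\omega$ is bounded and continuous, then
$\partial c_q(\omega)=\pm c_q(d\omega)$. If $d\omega=0$ and $q,q'$ are close,
then $c_q(\omega)$ and $c_{q'}(\omega)$ are homologous.
\end{lemma}

\begin{proof}
Since $\sum q_v=1$ and $\sum dq_v=0$, the value of $\partial c_q(\omega)$ on
$(v_1,\dots,v_k)$ is $\int dq_{v_1}\wedge\dots\wedge dq_{v_k}\wedge\omega$.
Integration by parts gives the first claim. For the second, make the same
computation on $Z\times[0,1]$ with the partition $(1-s)q_v+sq'_v$. The
boundary terms are $\pm(c_{q'}(\omega)-c_q(\omega))$.
\end{proof}

Let $\hat A_{[j]}$ be the component of degree $j$ of the $\hat A$ form, and
define
\[
 \hat A_k^{uf}(M)=[c_p(\hat A_{[n-k]})]\in H_k^{uf}(M).
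\]
By Lemma~\ref{chains}, applied on the union of two nets, this does not depend
on $V$ or $p$. For $k=0$ it is Whyte's class. Its independence of the metric
is discussed in \cite[\S2]{Wh}; here is a different argument, valid in all
degrees.

\begin{lemma}\label{lipschitz}
If $g$ and $g'$ are bi-Lipschitz metrics of bounded geometry on $M$, their
$\hat A$ forms differ by the differential of a bounded form. Hence they have
the same classes $\hat A_k^{uf}$.
\end{lemma}

\begin{proof}
If $g'-g\in\Cb$, the Chern--Simons form is a bounded primitive. This is the
only case used for Theorem~\ref{main}.

In general, cover $M$ by finitely many families of disjoint small balls. Using
radial frames and cutoffs, embed $(TM,g)$ isometrically in a trivial bundle
$M\times\R^a$ by a map in $\Cb$. Let $\gamma:M\to Gr=Gr_n(\R^a)$ be the Gauss
map. Define $\gamma'$ in the same way from $g'$. By the Chern--Simons formula
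it suffices to find a bounded primitive of $(\gamma,\gamma')^*\alpha$, where
$\alpha$ is the difference of the $\hat A$ forms of the two tautological
bundles on $Gr\times Gr$.

For small $r$, the maps $h_x=(\exp'_x)^{-1}\exp_x$ are uniformly bi-Lipschitz
embeddings of the closed $r$-ball of $\gamma(x)$ in $\gamma'(x)$, and they fix
$0$. Compose with orthogonal projection onto $\gamma(x)$ to define $h_x$ on
the closed $r$-ball of $\R^a$. By Arzel\`a--Ascoli the triples
$(\gamma(x),\gamma'(x),h_x)$ have compact closure $\mathcal K$ in the uniform
topology. Over $\mathcal K$, the third entry identifies the two tautological
bundles as topological microbundles. Rational Pontryagin classes depend only
on the microbundle (Novikov's theorem, see \cite{KS}). So $\alpha$ is zero in
the \v Cech cohomology of $\mathcal K$.

Evaluating the third entry at the first $l$ points of a dense sequence maps
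$\mathcal K$ onto a compact set
$\mathcal K_l\subset Gr\times Gr\times\R^{al}$, and
$\mathcal K=\varprojlim\mathcal K_l$. By continuity of \v Cech cohomology,
$\alpha=d\beta$ on a neighborhood of some $\mathcal K_l$. The map from $M$ to
$\mathcal K_l$ is smooth and Lipschitz, because each exponential map and its
local inverse are uniformly Lipschitz for their own metric. The pullback of
$\beta$ is the required primitive.
\end{proof}

Recall that $Y$ is \emph{uniformly contractible} if for each $r$ there is $r'$
such that every $r$-ball contracts in the concentric $r'$-ball. Examples are
$\R^i$ and the universal covers of closed aspherical manifolds.

\begin{lemma}\label{product}
Let $Y^i$ be uniformly contractible. If $\hat A_{k+i}^{uf}(M\times Y)=0$, then
$\hat A_k^{uf}(M)=0$.
\end{lemma}

\begin{proof}
Let $V'$ and $p'$ be the net and partition for $Y$. On the product use
$V\times V'$ and the partition $p_vp'_{v'}$. Suppose the $\hat A$ cycle is
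$\partial b$, where $b$ is supported on tuples of diameter at most $r$, and
$r\ge4$. For a cochain $\varphi$ put
$\varphi_p=\sum\varphi(v_0,\dots,v_k)\,p_{v_0}dp_{v_1}\wedge\dots\wedge
dp_{v_k}$.

The partition $p'$ maps $Y$ properly to the Rips complex of $V'$ at scale $r$.
Uniform contractibility gives, by induction over skeleta, a left inverse up to
proper homotopy. Pulling back the generator of $H_c^i(Y)$, we get a finitely
supported $i$-cocycle $\theta$ on this complex with $\int_Y\theta_{p'}=1$.

Define $b'$ by $\langle b',\varphi\rangle=\langle b,\varphi\cup\theta\rangle$
for finitely supported cochains $\varphi$ on $V$. Each coefficient of $b'$ is
a sum of boundedly many bounded terms, so $b'$ is uniformly finite. Summing
over the unused indices gives
$(\varphi\cup\theta)_{pp'}=\varphi_p\wedge\theta_{p'}$; the one other term
contains an $(i+1)$-form on $Y$. As $\theta_{p'}$ has top degree on $Y$,
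\[
 \langle\partial b',\varphi\rangle
 =\langle\partial b,\varphi\cup\theta\rangle
 =\pm\int_M\varphi_p\wedge\hat A_{[n-k]}(M).
\]
Thus $\partial b'=\pm c_p(\hat A_{[n-k]})$.
\end{proof}

With $\Delta=\dv\nabla$, the bottom of the spectrum of $-4\Delta+\kappa$ is
\[
 \lambda(M)=\inf\Big\{\int 4|d\xi|^2+\kappa\xi^2\ :\ \xi\in C_c^\infty(M),\
 \int\xi^2=1\Big\}\ \ge\ \inf\kappa .
\]

\begin{theorem}\label{main}
Let $M$ be a connected spin manifold of bounded geometry.
\begin{enumerate}
\item If $\lambda(M)>0$, then $\hat A_k^{uf}(M)=0$ for every $k$.
\item If $\lambda(M)\ge0$ and $M$ is non-compact, then $\hat A_0^{uf}(M)=0$.
\item If $\kappa\ge0$, then either $\hat A_k^{uf}(M)=0$ for every $k$, or
there are compact smooth domains $\Omega_j$ with
\[
 \frac1{\vol\Omega_j}\Big(\vol\partial\Omega_j+\int_{\Omega_j}|\Ric|\Big)
 \longrightarrow0 .
\]
\end{enumerate}
\end{theorem}

For each $k\ge1$ the Ricci flat manifold $K3\times\R^k$ has
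$\hat A_k^{uf}\ne0$, by Lemma~\ref{product}. So (2) fails in every positive
degree, and the second alternative in (3) cannot be omitted.

We first deduce (3) from (1), by Bourguignon's device of moving the metric in
the direction $-\Ric$. Suppose there are no such domains. The coarea formula,
applied to $\xi^2$, gives $c>0$ with
$\int 2|\xi||d\xi|+|\Ric|\xi^2\ge c\int\xi^2$ for all $\xi\in C_c^\infty$.
By Cauchy--Schwarz,
\[
 \int|d\xi|^2+|\Ric|^2\xi^2\ge c'\int\xi^2
\]
for some $c'>0$. For $g_s=g-s\Ric$ we have, uniformly on $M$,
\[
 \kappa_s\,d\!\vol_s=\big(\kappa+s(\tfrac12\Delta\kappa+|\Ric|^2
 -\tfrac12\kappa^2)+O(s^2)\big)\,d\!\vol .
\]
A non-negative function with bounded Hessian satisfies
$|d\kappa|^2\le C\kappa$. Integration by parts therefore gives
$|\int\xi^2\Delta\kappa|\le C\int(|d\xi|^2+\kappa\xi^2)$. For small $s>0$ the
quadratic form defining $\lambda(g_s)$ is then at least
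\[
 (1-Cs)\int(4|d\xi|^2+\kappa\xi^2)+s\int|\Ric|^2\xi^2-Cs^2\int\xi^2
 \ \ge\ (c's-Cs^2)\int\xi^2 .
\]
So $\lambda(g_s)>0$, and (3) follows from (1) and Lemma~\ref{lipschitz}.

Parts (1) and (2) are proved in Section~\ref{index}. For both we express the
hypothesis through the weighted scalar curvature
\[
 \kappa(g,\phi)=\kappa+2\Delta\phi-|d\phi|^2 .
\]
Integration by parts gives
\begin{equation}\label{weight}
 \int4|d\xi|^2+\kappa\xi^2=\int|2d\xi+\xi\,d\phi|^2+\kappa(g,\phi)\xi^2 ,
\end{equation}
so $\lambda(M)\ge\inf\kappa(g,\phi)$. Conversely, the equation
$(-4\Delta+\kappa)\psi=\lambda(M)\psi$ has a positive solution \cite{FS}. Put
$\phi=-2\log\psi$. By the Harnack and Schauder estimates,
\begin{equation}\label{ground}
 \kappa(g,\phi)\equiv\lambda(M),\qquad d\phi\in\Cb .
\end{equation}

\section{Stretching the metric}

If $\bar g\ge g$ and $\bar g-g\in\Cb$, then $\bar g$ has bounded geometry, is
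bi-Lipschitz to $g$, and defines the same space $\Cb$. All the deformations in
this section are of this kind.

\begin{proposition}\label{stretch}
Let $d\phi\in\Cb$, let $m\ge8$, and let $f_1,\dots,f_m\in\Cb$ satisfy
$|df_j|_g\le L$. For any $b,\delta>0$ there are a metric $\bar g\ge g$ and
functions $\bar\phi,u_1,\dots,u_m$ such that $\bar g-g$, $\bar\phi-\phi$ and
the $u_j$ lie in $\Cb$, and
\[
 |u_j-f_j|\le b,\qquad |du_j|_{\bar g}\le\delta,\qquad
 \kappa(\bar g,\bar\phi)\ge\kappa(g,\phi)-10^4\,\frac{nL^2\log m}{b^2}.
\]
\end{proposition}

A loss of this form, independent of $\delta$ and logarithmic in $m$, is the
main estimate of \cite{O1}. The mechanism below (a modified graph equation, a
tangent barrier, and a telescoping trace) is likewise due to \cite{O1,O2}; see
also \cite[\S4]{MWXYZ}. Our data are neither periodic nor compactly supported,
so we give a complete proof.

Put $\eta=m^{-1/2}$. Fix a smooth, concave, non-decreasing
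$\beta:[0,\infty)\to[0,\frac12]$ with $\beta(t)=t$ for $t\le\frac14$. Define
functions of $t$ by
\[
 \bar t=(\beta(t)^{-2}+\eta^2)^{-1/2},\qquad w=\bar t/t,\qquad
 \rho=\sqrt{1-w^2}.
\]
For $t\le\frac14$ we have $w^{-2}=1+\eta^2t^2$ and $\rho=\eta tw$. In general
$w^{-2}=(t/\beta)^2+\eta^2t^2$, and $t/\beta$ is non-decreasing. It follows
that
\begin{equation}\label{profile}
 \bar t\le\tfrac12,\qquad 0\le\rho<1,\qquad \frac{d\rho}{dt}>0,\qquad
 0\le\frac{d\log\bar t}{d\log t}\le1 .
\end{equation}
Given a function $u$, evaluate these at $t=|du|_g$. Put $\nu=\nabla u/t$ and
\begin{equation}\label{step}
 X=\rho\nu,\qquad \bar g=g+(w^{-2}-1)t^{-2}\,du^2,\qquad
 \bar\phi=\phi-\log w .
\end{equation}
All three are smooth, including where $du=0$. We have
\[
 \bar g^{-1}=g^{-1}-X\otimes X,\qquad |du|_{\bar g}=\bar t\le\tfrac12,\qquad
 e^{-\bar\phi}d\!\vol_{\bar g}=e^{-\phi}d\!\vol_g .
\]
For a vector field $W$, let $\dv_\phi W=\dv W-W\phi$ be its divergence for
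this common measure, and put $Q(W)=2W(\dv_\phi W)+(\dv_\phi W)^2$.

\begin{lemma}\label{curvature}
Where $du\ne0$, we have
$\kappa(\bar g,\bar\phi)-\kappa(g,\phi)\ge Q(X)+(\nu\rho)^2$.
\end{lemma}

\begin{proof}
Locally $g=t^{-2}du^2+g_u$, where $g_u$ is the metric of the level sets. Let
$II$ and $H$ be their second fundamental form and mean curvature, and let
$\top$ mark operators along them. The standard formulas for such a metric are
\begin{align*}
 \kappa&=\kappa(g_u)-2t\Delta^\top(t^{-1})-2\nu H-H^2-|II|^2,\\
 \Delta\phi&=\nu\nu\phi+H\,\nu\phi+\Delta^\top\phi
 -\langle d^\top\log t,d^\top\phi\rangle .
\end{align*}
With $\theta=\phi+\log t$ and $\dv_\phi\nu=H-\nu\phi$, they give
\[
 \kappa(g,\phi)=\kappa(g_u,\theta)-|d^\top\log t|^2-|II|^2-Q(\nu).
\]
Passing to $(\bar g,\bar\phi)$ leaves $g_u$, $\theta$ and $Q$ unchanged. It
replaces $t$, $II$, $\nu$ by $\bar t$, $wII$, $w\nu$. By \eqref{profile} the
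two middle terms do not decrease, so the change is at least
$Q(\nu)-Q(w\nu)$. For any function $a$,
\[
 Q(a\nu)=a^2Q(\nu)+2\nu(a^2)\dv_\phi\nu+\nu\nu(a^2)-(\nu a)^2 .
\]
Add the cases $a=w$ and $a=\rho$, and use $w^2+\rho^2=1$. The result is
$Q(\nu)-Q(w\nu)=Q(X)+(\nu\rho)^2+(\nu w)^2$.
\end{proof}

Now put $\gamma=2/\log m<1$ and $\mu=\pi^2\log m/(4b^2)$, and let
\[
 a(\rho)=(\rho^2+\eta^2)^{(1-\gamma)/2},\qquad
 T(s)=\frac{\pi}{\gamma b}\tan\frac{\pi s}{2b}\quad(|s|<b).
\]
Since $\eta^{-\gamma}=e$,
\begin{equation}\label{aT}
 \max(\rho,\eta)\le a\le e\sqrt{\rho^2+\eta^2},\qquad
 0\le\rho a'\le(1-\gamma)a,\qquad T'=\mu+\tfrac\gamma2T^2 .
\end{equation}

\begin{lemma}\label{pde}
Let $d\phi,f\in\Cb$, and suppose $|df|_{g_0}\le1$ for some metric $g_0\le g$.
There is a unique $u\in\Cb$ with $\sup|u-f|<b$ and
\begin{equation}\label{equation}
 \dv_\phi X=a(\rho)\,T(u-f).
\end{equation}
For this $u$, the deformation \eqref{step} satisfies
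\begin{equation}\label{loss}
 \kappa(\bar g,\bar\phi)\ge\kappa(g,\phi)-2e\mu\big(16|X|_{g_0}^2+2/m\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\dv X=\mathcal A^{ij}(du)\nabla_i\nabla_ju$, where $\mathcal A$ has
the positive eigenvalues $d\rho/dt$ and $\rho/t$. Replace $f$ by $\sigma f$,
$0\le\sigma\le1$. We look for solutions with $\sup|u-\sigma f|<b$ in the
uniform H\"older space $C_b^{2,\alpha}$. By Schauder estimates they lie in
$\Cb$. For $\sigma=0$ take $u=0$.

We use Omori's principle \cite{Om}: on a complete manifold of bounded
curvature, a bounded $C^2$ function approaches its supremum along a sequence
where its gradient tends to $0$ and its Hessian is at most $o(1)$.

The linearization of \eqref{equation} is uniformly elliptic, with zeroth order
coefficient $-aT'\le-\eta\mu$. It is injective by Omori's principle. It maps
$C_b^{2,\alpha}$ onto $C_b^\alpha$, as one sees by solving Dirichlet problems
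on an exhaustion, with constants as barriers. So the set of $\sigma$ for which
there is a solution is open. The difference of two solutions satisfies a
linear equation of the same kind, which proves uniqueness.

For closedness we need bounds independent of $\sigma$. Along an Omori sequence
for $u-\sigma f$, the left side of \eqref{equation} has upper limit at most a
constant determined by $f$ and $d\phi$. Since $a\ge\eta$, this bounds
$T(\sup(u-\sigma f))$ from above. The infimum is treated in the same way.
Hence $|u-\sigma f|\le b'$ for a fixed $b'<b$.

Next let $z=t^2/2$. Commuting derivatives gives
\[
 \dv(\mathcal A\nabla z)=\mathcal A^{ij}u_{ik}u_{jk}+\Ric(X,\nabla u)
 +\langle\nabla u,\nabla\dv X\rangle .
\]
Substituting the equation, we find
\[
 \mathcal A^{ij}z_{ij}\ge(\Ric+\nabla^2\phi)(X,\nabla u)
 +aT'\,(t^2-\sigma\langle du,df\rangle)-O(|dz|).
\]
The constant in $O(|dz|)$ may depend on $u$, but this term tends to zero along
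an Omori sequence for $z$. If $t_*=\sup t>1$, then since $|X|<1$ we get
$0\ge-Ct_*+\eta\mu\,t_*(t_*-1)$, with $C=\sup|\Ric+\nabla^2\phi|$. This bounds
$|du|$, so the equation is uniformly elliptic independently of $\sigma$. The
interior H\"older estimate for the gradient \cite[Theorem 13.1]{GT} and
Schauder estimates now bound all derivatives of $u$. Arzel\`a--Ascoli gives
closedness, and so there is a solution for $\sigma=1$.

It suffices to prove \eqref{loss} where $du\ne0$. Indeed it then holds on the
closure of that set, and elsewhere $g$ and $\phi$ are locally unchanged. By
Lemma~\ref{curvature}, \eqref{equation} and \eqref{aT}, the change in weighted
scalar curvature is at least
\[
 a^2T^2+2\rho a'T\,\nu\rho+(\nu\rho)^2+2\rho aT'(t-\nu f)
 \ \ge\ \gamma a^2T^2+2\rho aT'(t-\nu f).
\]
Here we completed the square and used $1-(1-\gamma)^2\ge\gamma$. If
$t\ge\nu f$ there is no loss. Otherwise $t<\nu f\le|\nu|_{g_0}\le1$, and by
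\eqref{aT} the right side is at least
$-2\mu\rho a\ge-2e\mu(\rho^2+\eta^2)$. If $t\le\frac14$, then $\rho\le\eta$.
If $t>\frac14$, then $|\nu|_{g_0}>\frac14$, so $\rho^2\le16|X|_{g_0}^2$. Both
cases give \eqref{loss}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{stretch}]
Suppose first that $L=1$, and call the initial metric $g_0$. Apply
Lemma~\ref{pde} to $f_1,\dots,f_m$ in turn, each time with the metric and
weight produced by the preceding step. The metrics increase, so in the last
one, $g_m$, all the $u_j$ have gradient at most $\frac12$. Also
$g_m^{-1}=g_0^{-1}-\sum X_j\otimes X_j$. Taking the trace with $g_0$ gives
$\sum|X_j|_{g_0}^2\le n$. By \eqref{loss} the total loss is at most
\[
 2e\mu(16n+2)\le250\,nb^{-2}\log m .
\]
For general $L$, apply this to the $f_j/L$. Thus one pass halves the gradient
bound, moves each function by at most $b$, and loses at most
$250\,nL^2b^{-2}\log m$.

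Now make passes $i=0,1,2,\dots$, with gradient bound $2^{-i}L$ and allowed
displacement $\frac b4(\frac34)^i$. Stop when the gradients are at most
$\delta$. The displacements add up to at most $b$. The losses add up to at
most $250\cdot16\cdot\frac95\,nL^2b^{-2}\log m$.
\end{proof}

The proof bounds every derivative of the output in terms of $m,b,\delta$ and
bounds for the input. By uniqueness the construction commutes with isometries.
By uniqueness and Arzel\`a--Ascoli it is continuous for local smooth
convergence of uniformly bounded input. These facts will be used for
Theorem~\ref{invariant}.

From now on $|\cdot|$ is the maximum norm on $\R^m$, and $d(\cdot,\cdot)$ is
the distance of the original metric $g$.

\begin{proposition}\label{fold}
Suppose $\lambda=\lambda(M,g)>0$. There are $R\ge1000$ and an even $m\ge n+2$
with the following property. For every $\delta>0$ there are a metric
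$\bar g\ge g$, with $\bar g-g\in\Cb$ and $\lambda(M,\bar g)\ge\lambda/2$, and
a map $F:M\to\R^m$ in $\Cb$, such that
\begin{enumerate}
\item[(a)] $|dF_j|_{\bar g}\le\delta$ for every $j$;
\item[(b)] if $d(x,x')\le1$, then $|F(x)-F(x')|\le1$;
\item[(c)] if $d(x,x')\le3R$ and $|F(x)-F(x')|<10$, then $d(x,x')<R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose an even $m\ge\max(8,n+2)$ which bounds the number of points of $V$ in
any closed ball of radius $5R$. By volume comparison we can take
$\log m\le CR$, with $C$ independent of $R$. Color $V$ greedily with $m$
colors, so that distinct points of the same color are more than $5R$ apart.
Let $V_j$ be the $j$th color class, and put
\[
 d_j(x)=\min\{d(x,V_j),R\},\qquad f_j=\sum_vd_j(v)p_v .
\]
Then $f_j\in\Cb$ and $|f_j-d_j|\le2$. Since
$df_j(x)=\sum_v(d_j(v)-d_j(x))\,dp_v(x)$, we have $|df_j|\le L$ with $L$
independent of $R$.

Apply Proposition~\ref{stretch} with $b=R/100$ and the weight \eqref{ground}.
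The loss is $O(1/R)$, independently of $\delta$. Fix $R\ge1000$ so that it is
at most $\lambda/2$. Then $\lambda(M,\bar g)\ge\lambda/2$ by \eqref{weight}.

Put $F_j=20u_j/R$. Since $|u_j-d_j|\le R/50$, both (a) and (b) hold. For (c),
suppose $R\le d(x,x')\le3R$. Take $v\in V$ with $d(x,v)<1$, and let $j$ be its
color. Then $d(x',v)\ge R-1$, and every other point of $V_j$ is at least
$2R-1$ from $x'$. So $d_j(x')-d_j(x)\ge R-2$, which gives
$F_j(x')-F_j(x)\ge10$.
\end{proof}

\section{Index theory}\label{index}

We begin with Theorem~\ref{main}(1). Since $\lambda(M\times\R)=\lambda(M)$,
Lemma~\ref{product} allows us to assume that $n$ is even. Take $R$, $m$,
$\bar g$ and $F$ from Proposition~\ref{fold}; we choose $\delta$ shortly.
Dirac operators and $\hat A$ forms will be those of $\bar g$, which is
harmless by Lemma~\ref{lipschitz}.

The map $F$ has bounded image, and so brings distant parts of $M$ together. We
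first separate them again. For $v\in V$ let
$O_v=\{y\in\R^m:|y-F(v)|<4\}$. Form $U$ from the disjoint union of these cubes
by identifying $(v,y)$ with $(v',y)$ whenever $d(v,v')<R$. This relation is
transitive by (c). Any two cubes are either glued along their whole
intersection or not glued at all. So $U$ is a Hausdorff, flat, oriented
manifold with charts $O_v$.

Let $Z=M\times\{|z|<2\}$ and $K_0=M\times\{|z|\le1\}$. By (b) there is a well
defined submersion
\[
 \pi:Z\to U,\qquad \pi(x,z)=[v,F(x)+z]\quad\text{for any $v$ with }d(x,v)<1 .
\]
The map $(x,z)\mapsto(x,\pi(x,z))$ identifies $Z$ with an open subset of
$M\times U$. Over the chart $O_v$ this subset is
\begin{equation}\label{tube}
 \{(x,y): d(x,v)<R,\ |y-F(x)|<2\}.
\end{equation}
To see this, let $y\in O_v$, $|y-F(x)|<2$ and $d(x,v')<1$. Then $F(x)$ and
$F(v')$ are within $7$ of $F(v)$. By (c), the conditions $d(v',v)<R$,
$d(x,v)<R$ and $d(x,v)\le R$ are equivalent. The last of these also shows that
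$K_0$ is closed in $M\times U$ and that $\pi$ is proper on $K_0$. In
particular $K=\pi(K_0)$ is closed in $U$.

Let $E$ be the pullback of a half-spinor bundle of the round $S^m$, with its
connection, by a smooth map $\R^m\to S^m$ of degree one which is constant for
$|z|\ge1$. Invariant forms on the sphere exist only in degrees $0$ and $m$. So
the Chern character form of $E$ is $\operatorname{rank}E+\tau$, where $\tau$
is an $m$-form supported in $\{|z|\le1\}$, and $\int\tau=\pm1$.

Pull $E$ back to $Z$ by the coordinate $z$. Off $K_0$ it is trivial with
trivial connection, so it extends to a bundle $\mathcal E$ on $M\times U$. For
$y\in U$, let $D_y$ be the Dirac operator of $(M,\bar g)$ twisted by
$\mathcal E|_{M\times y}$. By (a) the twisting curvature is at most
$C\delta^2$, with $C$ depending only on $m$ and $n$. The Lichnerowicz formula
and Kato's inequality $|d|s||\le|\nabla s|$ give
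$D_y^2\ge\lambda/8-C\delta^2$. As $m$ does not depend on $\delta$, we can fix
$\delta$ so that
\begin{equation}\label{gap}
 D_y^2\ge\lambda/16\qquad\text{for all }y\in U .
\end{equation}

\begin{proposition}\label{eta}
For $0\le k\le n$, the fiber integral
$\alpha=\pi_*(\hat A_{[n-k]}\wedge\tau)$ equals $d\beta$ for a bounded
continuous form $\beta$ on $U$ which is supported in $K$.
\end{proposition}

\begin{proof}
The form $\beta$ will be a component of the eta form of Bismut and Cheeger
\cite{BC}. The fibers are non-compact, and we need bounds which are uniform on
$U$. All constants below are independent of $v$ and of $y\in O_v$.

Let $\nabla^U$ be covariant differentiation in the $U$ directions. The Bismut
superconnection of the product family $M\times U$ is
$\mathbb A_t=\sqrt t\,D+\nabla^U$, and
\[
 \mathbb A_t^2=tD^2+W_t,\qquad W_t=\sqrt t\,[\nabla^U,D]+(\nabla^U)^2 .
\]
The two terms of $W_t$ are bundle endomorphisms, of degrees $1$ and $2$ on
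$U$, made from the curvature of $\mathcal E$. For fixed $t$ all their
derivatives are uniformly bounded. By \eqref{tube} they vanish unless $y\in K$
and $x\in B=B(v,R)$. Duhamel's expansion is the finite sum
\begin{equation}\label{duhamel}
 e^{-\mathbb A_t^2}=\sum_{l=0}^m(-1)^l\int_{s_0+\dots+s_l=1}
 e^{-s_0tD^2}W_te^{-s_1tD^2}\cdots W_te^{-s_ltD^2}\,ds .
\end{equation}
Put $j=m-k\ge2$. With brackets denoting the degree on $U$, let
\[
 \alpha_t=\Str\big(e^{-\mathbb A_t^2}\big)_{[j]},\qquad
 \beta_t=\Str\Big(\frac D{2\sqrt t}\,e^{-\mathbb A_t^2}\Big)_{[j-1]} .
\]
Only terms with $l\ge1$ contribute, so these forms are supported in $K$.

We use the standard heat kernel estimates for a generalized Laplacian with
$\Cb$ coefficients. For bounded time, the kernel and its derivatives have
Gaussian bounds. On the diagonal they have asymptotic expansions as $t\to0$
whose coefficients are local. All constants depend only on bounds for the
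geometry and the coefficients (the construction is in \cite[Chapter 2]{BGV};
for bounded geometry see \cite[I, \S2]{Roe}). This applies to $D_y^2$. It also
applies to $\mathbb A_1^2$, and $\mathbb A_t^2$ is conjugate to
$t\mathbb A_1^2$ by a rescaling of the forms on $U$.

\emph{Traces.} For fixed $s>0$, the operator $1_Be^{-sD^2}$ has uniformly
bounded trace norm. Indeed, with $r=d(\cdot,v)$ and $A$ large, it is the
product of $1_Be^{-sD^2/2}e^{Ar}$ and $e^{-Ar}e^{-sD^2/2}$. Both are
Hilbert--Schmidt, by the Gaussian bounds and the exponential bound on volume
growth. In each term of \eqref{duhamel} with $l\ge1$, some $s_i$ is at least
$1/(m+1)$, and that heat operator is adjacent to a factor $W_t$. So the part
of $e^{-\mathbb A_t^2}$ of positive degree is trace class, and it remains so
after composition with powers of $D$. The proof of the transgression formula
\cite[Theorem 9.17]{BGV} uses only Duhamel's formula and the vanishing of
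$\Str$ on supercommutators. In degree $j\ge2$ it involves only terms of
positive degree, so it applies here:
\begin{equation}\label{transgression}
 \partial_t\alpha_t=-d\beta_t .
\end{equation}

\emph{Large time.} Split off the factor $1_Be^{-D^2/(2m+2)}$ and use
\eqref{gap}. This shows that $1_Be^{-sD^2}$ and $1_BDe^{-sD^2}$ have trace
norm at most $Ce^{-cs}$ for $s\ge1/(m+1)$, with $c>0$. In \eqref{duhamel},
use this estimate for the largest $s_i$, and operator norms for the other
factors. If $s_0$ is not the largest, the factor $D$ in $\beta_t$ costs
$\|De^{-s_0tD^2}\|\le(s_0t)^{-1/2}$, which is integrable in $s_0$. After
decreasing $c$ we get
\[
 |\alpha_t|+|\beta_t|\le Ce^{-ct}\qquad(t\ge1).
\]
With \eqref{transgression} this gives $\alpha_t=d\int_t^\infty\beta_s\,ds$ in
the weak sense.

\emph{Small time.} At distance $r\ge1$ from $B$, the diagonal values of the
kernels defining $\alpha_t$ and $\beta_t$ are $O(e^{-r^2/Ct})$, by
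\eqref{duhamel}. These points contribute $O(t^\infty)$. The remaining points
form a set of bounded volume, on which we use the asymptotic expansions.
Bismut's local index theorem (\cite{Bi}, \cite[Chapter 10]{BGV}) is a
pointwise statement about their coefficients. It says that the supertrace of
the kernel of $e^{-\mathbb A_t^2}$ tends to the part of
$\hat A\wedge\ch(\mathcal E)$ of top degree along $M$, up to a non-zero
normalizing constant in each degree. Hence $\alpha_t\to c_j\alpha$ with
$c_j\ne0$. The expansions also give, uniformly on $U$,
\[
 \beta_t=\sum_{i=2}^It^{-i/2}b_i+O(t^{-1/2}),
\]
where the $b_i$ are bounded, continuous and supported in $K$. Thus
$\int_t^\infty\beta_s\,ds$ is a combination of $\log t$ and negative powers of
$t$, plus a term which converges uniformly as $t\to0$. Call the limit the
\emph{finite part}. It is bounded, continuous and supported in $K$. Pair the
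identity $\alpha_t=d\int_t^\infty\beta_s\,ds$ with a test form and compare
constant terms. We find that $c_j\alpha$ is the differential of the finite
part. Divide by $c_j$ and take the real part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Fix a smooth $\zeta\ge0$, compactly supported in $\{|y|<4\}$ and equal to $1$
on $\{|y|\le3\}$. Extend the function $\zeta(y-F(v))$ on $O_v$ by zero to $U$.
Boundedly many of these functions are non-zero at any point, and by (b) their
sum is at least $1$ on the open set $\pi(Z)$. Dividing by the sum gives a
$V$-partition $q$ on $(\pi(Z),K)$.

On $(Z,K_0)$ we now have two $V$-partitions, $\pi^*q$ and the pullback of $p$
from $M$. They are close by \eqref{tube}. The form
$\omega=\hat A_{[n-k]}\wedge\tau$ is closed, bounded and supported in $K_0$.
Writing $\sim$ for homology, we have
\[
 c_p(\hat A_{[n-k]})=\pm c_p(\omega)\sim\pm c_{\pi^*q}(\omega)
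 =\pm c_q(\alpha)=\pm\partial c_q(\beta).
\]
The first equality is integration in $z$, and the next equality is integration
along the fibers of $\pi$. The other two steps are Lemma~\ref{chains}. By
Proposition~\ref{eta}, the chain $c_q(\beta)$ is uniformly finite.
\end{proof}

In part (2) there is no spectral gap. Whyte deals with this by a boundary
value problem. We use an imaginary potential in its place.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
We may assume that $4$ divides $n$. Let $D$ be the untwisted Dirac operator of
$g$, and take $\phi$ as in \eqref{ground}. The Lichnerowicz formula, Kato's
inequality and \eqref{weight} give
\begin{equation}\label{kato}
 \|Ds\|^2\ge\int e^{-\phi}\,\big|d(e^{\phi/2}|s|)\big|^2\qquad(s\in H^1).
\end{equation}
Let $A\subset V$ be finite, and put $\chi=\sum_{v\in A}p_v$. By
Theorem~\ref{criterion} it suffices to prove
$|\int\chi\hat A_{[n]}|\le C\,\#\partial_5A$, with $C$ independent of $A$.

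Let $P$ and $P'$ be the indicator functions of $\bigcup_{v\notin A}B(v,2)$ and
$\bigcup_{v\notin A}B(v,4)$. The operator $D+iP:H^1\to L^2$ is a compact
perturbation of $D+i$, so it is Fredholm of index zero. If $(D+iP)s=0$, taking
the imaginary part of the inner product with $s$ gives $Ps=0$, and then
$Ds=0$. By \eqref{kato}, $e^{\phi/2}|s|$ is constant. As $M$ is non-compact,
$P\ne0$, so $s=0$. Thus $G=(D+iP)^{-1}$ exists.

We claim that $\|P'GP'\|\le C$. Suppose $(D+iP)s=y$ with $P'y=y$. Then
\[
 \|Ps\|^2\le\|y\|\,\|P's\|,\qquad \|Ds\|\le\|y\|+\|Ps\| .
\]
The oscillation of $\phi$ on balls of radius $5$ is bounded. So the local
Poincar\'e inequality gives
\[
 \int_{B(v,4)}|s|^2\le C\int_{B(v,2)}|s|^2
 +C\int_{B(v,5)}e^{-\phi}\big|d(e^{\phi/2}|s|)\big|^2 .
\]
Sum over $v\notin A$ and use \eqref{kato}. The result is
$\|P's\|^2\le C(\|y\|^2+\|y\|\,\|P's\|)$, which proves the claim.

Choose an even real Schwartz function $h$ with $h(0)=1$ and Fourier transform
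supported in $[-1,1]$. The operator $H=h(D)$ has a bounded smooth kernel and
propagation at most $1$. So for any bounded operator $T$, the operator $HTH$
has a smooth kernel, with
\begin{equation}\label{diagonal}
 |HTH(x,x)|\le C\,\|1_{B(x,1)}T1_{B(x,1)}\| .
\end{equation}
For an operator $T$ with smooth kernel, integration by parts gives
\begin{equation}\label{parts}
 \Str\big(\chi(DT+TD)\big)=-\Str\big(c(d\chi)T\big),
\end{equation}
where $c$ is Clifford multiplication. Since $2=DG+GD+i(PG+GP)$, it follows
that
\[
 2\Str(\chi H^2)=-\Str\big(c(d\chi)HGH\big)+i\Str\big(\chi H(PG+GP)H\big).
\]
By \eqref{diagonal} and the claim, both integrands on the right are bounded.
They vanish except at points within distance $2$ of $A$ and within distance
$3$ of $V\setminus A$. Hence $|\Str(\chi H^2)|\le C\,\#\partial_5A$.

It remains to compare this supertrace with $\int\chi\hat A_{[n]}$. Write
$h(x)^2-e^{-x^2}=x\theta(x)$ with $\theta$ Schwartz. The kernel of $\theta(D)$
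is bounded, so by \eqref{parts}
\[
 |\Str(\chi H^2)-\Str(\chi e^{-D^2})|\le C\|d\chi\|_{L^1}.
\]
Also by \eqref{parts},
\[
 \Str(\chi e^{-D^2})-\Str(\chi e^{-tD^2})
 =\frac12\int_t^1\Str\big(c(d\chi)De^{-sD^2}\big)\,ds .
\]
By the local index theorem, $\Str(\chi e^{-tD^2})\to\int\chi\hat A_{[n]}$ as
$t\to0$. On the right, take the finite part as in Proposition~\ref{eta}. It is
the pairing of $d\chi$ with a bounded vector field which does not depend on
$A$. Since $\|d\chi\|_{L^1}\le C\,\#\partial_5A$, the proof is complete.
\end{proof}

\section{Applications}

We return to the question of Section 1. The answer is the same for $\R^i$ as
for any other uniformly contractible factor.

\begin{corollary}\label{sums}
Let $M$ and $N$ be as in Theorem~\ref{construction}, with $\hat A(N)\ne0$, and
let $S\subset M$ be uniformly discrete. Let $Y$ be a uniformly contractible
manifold of bounded geometry. The following are equivalent.
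\begin{enumerate}
\item $[S]=0$ in $H_0^{uf}(M)$.
\item The bi-Lipschitz class of $(M\#_SN)\times Y$ contains a metric of
bounded geometry and uniformly positive scalar curvature.
\item That class contains a metric of bounded geometry with $\lambda>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Given (1), take the metric on $M\#_SN$ from Theorem~\ref{construction}, and
scale it down until its scalar curvature dominates that of $Y$. This gives
(2), which implies (3).

Assume (3). As $Y$ is contractible, the product is spin.
Theorem~\ref{main}(1) and Lemmas~\ref{lipschitz} and~\ref{product} give
$\hat A_0^{uf}(M\#_SN)=0$. By \cite[\S2]{Wh} this class equals
$\hat A_0^{uf}(M)+\hat A(N)[S]$. The first term vanishes by
Theorem~\ref{main}(1), so $[S]=0$.
\end{proof}

For $Y=\R^i$ there may be another route, through the map from $H_0^{uf}$ to
the $K$-theory of the uniform Roe algebra. Injectivity of that map is the
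subject of Krutoy's paper \cite{Kr}, and one would combine it with a uniform
version of the partitioned index theorem of Hochs and de Kok \cite{HK}. We
have not pursued this.

The homologies in Theorem~\ref{main}(1) can also be made invariant under a
covering group, although the coloring used to construct them need not be.

\begin{theorem}\label{invariant}
Let $M_0$ be an oriented manifold of bounded geometry with $\lambda(M_0)>0$,
and suppose its universal cover $M$ is spin. Scale the metric so that the
injectivity radius of $M_0$ exceeds $2$, and lift $V$ and $p$ from $M_0$ to
$M$. Then every cycle $c_p(\hat A_{[n-k]})$ on $M$ bounds a uniformly finite
chain which is invariant under $\Gamma=\pi_1(M_0)$.
\end{theorem}

\begin{proof}
Changes of net and the construction in Lemma~\ref{product} can be made
equivariantly, so we may assume that $n$ is even. Lift the weight
\eqref{ground} from $M_0$, and use $\lambda(M_0)$ in place of $\lambda$ in
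Proposition~\ref{fold}. Fix $R$, $m$, $\delta$, $E$ and $\zeta$ as before. The
only remaining choice is the coloring $\sigma$, which ranges over a closed
$\Gamma$-invariant subset of $\{1,\dots,m\}^V$.

For each $\sigma$ our proof gives a chain $b_\sigma$ whose boundary is the
$\hat A$ cycle of the original metric. It is a signed sum of three chains:
that of the Chern--Simons form from $g$ to $\bar g$, the homology between $p$
and $\pi^*q$, and $c_q(\beta)$. The bounds on its coefficients and on the
diameters of its simplices do not depend on $\sigma$. Each $\gamma\in\Gamma$
lifts to the unique spin structure of $M$, and supertraces do not depend on
the lift. So $b_{\gamma\sigma}=\gamma b_\sigma$.

Each coefficient of $b_\sigma$ is continuous in $\sigma$. Indeed, if colorings
converge, then $F$ and $\bar g$ converge locally smoothly with uniform bounds,
by the remarks after Proposition~\ref{stretch}. The heat kernels and their
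asymptotic coefficients then converge locally. The estimates in
Proposition~\ref{eta} allow us to pass to the limit in all the integrals.

Finally, there is a $\Gamma$-invariant probability measure on colorings, given
by the usual random greedy algorithm. Give the points of $V$ independent
uniform labels in $[0,1]$. Assign to each point the least color not used by a
point of smaller label within distance $5R$. Consider paths from a given point
whose steps have length at most $5R$. The probability that labels decrease
along some such path of $l$ steps is at most $m^l/l!$, so the recursion
terminates almost surely. The expectation of $b_\sigma$ is the required chain.
\end{proof}

When $M_0$ is closed, the invariant uniformly finite chains compute
$H_*(\Gamma;\R)$. An invariant cocycle $\varphi$ takes the value
$\int_{M_0}\varphi_p\wedge\hat A$ on our cycle, and these numbers are the
higher $\hat A$-genera. So in this case Theorem~\ref{invariant} gives
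\cite[Theorem 1.1]{MWXYZ}.

We leave two questions open. First, our results have real coefficients. For
closed spin manifolds \cite{MWXYZ} also prove an integral statement in
$KO$-homology, and we have not proved a uniform analogue. Second, suppose
$[S]\ne0$ in Corollary~\ref{sums}. If $Y$ has positive Cheeger constant, then
so does every metric in the class of the product, and Theorem~\ref{main}(3)
excludes even $\kappa\ge0$. For $Y=\R^i$ with $i>0$, it shows only that a
metric with $\kappa\ge0$ would be Ricci flat on average along a F\o lner
sequence. We do not know whether such a metric can exist.

\end{document}
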